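# A product formula for the generating function of cubes of Legendre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n(y)$ be the Legendre polynomial of degree $n$, so that $P_n(3)$ is the $n$-th central Delannoy number. Van Hoeij, van Straten and Zudilin wrote $\sum_{n\ge0}\binom{2n}nP_n(y)^2z^n$ as a product of two hyperelliptic integrals, and left open whether $\sum_{n\ge0}P_n(y)^3z^n$ has a similar decomposition. We show that it does:
$$\sum_{n=0}^\infty P_n(y)^3z^n=\sqrt{1-2yz+z^2}\;I_0I_1,$$
where $I_0$ and $I_1$ are the integrals of $du/w$ and $u\,du/w$ along one cycle of an explicit curve of genus two. Each factor satisfies a linear differential equation of order at most two. We also express $\sum_{n\ge0}P_n(x)P_n(y)^2z^n$ as a determinant of periods of a curve of genus two.

*2020 Mathematics Subject Classification.* Primary 33C45; Secondary 05A15, 11B65, 14H45, 33C75.

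*Keywords.* Legendre polynomial, Delannoy number, Clausen's formula, generating function, hyperelliptic integral.

## 1. Introduction

For $n=0,1,2,\ldots$, the Delannoy polynomial and the Legendre polynomial of degree $n$ are related by
$$D_n(x)=\sum_{k=0}^n\binom{n+k}{2k}\binom{2k}kx^k=P_n(2x+1).\tag{1.1}$$
A special case of Clausen's formula (cf. [Z]) expands the square in powers of $x(x+1)$:
$$D_n(x)^2=\sum_{k=0}^n\binom{n+k}{2k}\binom{2k}k^2(x(x+1))^k.\tag{1.2}$$
Z.-W. Sun [S18] used expansions of this kind to evaluate $\sum_{k<n}D_k(x)s_{k+1}(x)$, where $s_k(x)$ is the little Schröder polynomial. His idea is to replace the product of two polynomials by a single sum in $x(x+1)$, and then to sum over the degree first. Here we apply it to infinite sums with three factors.

The series $\sum P_n(y)z^n$ is algebraic, and $\sum P_n(y)^2z^n$ is a complete elliptic integral. Sun's conjectural series for $1/\pi$ of types VI, VII and VIII (see [S14, S20]) lead to the next three cases:
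$$\sum_{n=0}^\infty P_n(y)^3z^n,\qquad\sum_{n=0}^\infty\binom{2n}nP_n(y)^2z^n,\qquad\sum_{n=0}^\infty P_n(x)P_n(y)^2z^n.$$
W. Zudilin [Z] evaluated the second one along a special curve in the $(y,z)$-plane. Later M. van Hoeij, D. van Straten and W. Zudilin [HSZ, Theorem 1] factored it, for all $y$ and small $z$, into two periods of a curve of genus two. Their factors involve $\sqrt2$ and satisfy second-order equations. For the cubes they obtained only an identity of another kind, and suggested [HSZ, Section 1] that a similar decomposition might exist over an elliptic extension of $\mathbb Q(z)$. We find such a decomposition.

*Definition* 1.1. For $y\ne-1$ and small $z$, put
$$R=1-2yz+z^2,\qquad S=\sqrt{R\,\bigl(1+(6y-8y^3)z+z^2\bigr)}=1+O(z),$$
$$M=S+yR+2(1-y^2)z,\qquad N=S+yR-4(1-y^2)z,$$
$$\delta=1-\frac NM,\qquad L_\pm=3R\pm2\sqrt3\,(1-z^2),$$
and
$$H(u)=\frac M{72}\left(\Bigl(u^2+4u+\frac NM\Bigr)^2-(y^2-1)\Bigl(\frac{L_-}Nu^2+\frac{L_+}M\Bigr)^2\right).\tag{1.3}$$

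At $z=0$ we have $\delta=0$ and $H(1)=1$.

**Theorem 1.1.** (i) *Let $y\neq-1$ be a complex number. For all sufficiently small $z$ we have*
$$\sum_{n=0}^\infty P_n(y)^3z^n=\sqrt{1-2yz+z^2}\;I_0I_1,\tag{1.4}$$
*where*
$$I_j=\frac1\pi\int_{1-\sqrt\delta}^{1+\sqrt\delta}\frac{u^j\,du}{\sqrt{(\delta-(u-1)^2)H(u)}}\qquad(j=0,1).\tag{1.5}$$
*The integrals are understood through $u=1+\sqrt\delta\cos\phi$ with $0\le\phi\le\pi$, and $\sqrt{H(u)}$ is taken close to $1$.*

(ii) *Regard $y$ as an indeterminate. Each of $I_0$ and $I_1$ satisfies a nonzero homogeneous linear differential equation in $z$, of order at most two, with coefficients in $\mathbb Q(\sqrt3)(y,z,S)$.*

*Remark* 1.1. As $S^2$ is a quartic in $z$, adjoining $S$ gives an elliptic extension, in agreement with the suggestion in [HSZ]. The substitution $u\mapsto N/(Mu)$ shows that $I_1$ is $\sqrt{N/M}$ times the function obtained from $I_0$ by changing the sign of $\sqrt3$. The expansions begin with
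$$I_0=1+\frac{y^3-2y+3-\sqrt3(1-y)^2}2z+\cdots,\qquad I_1=1+\frac{y^3+4y-3+\sqrt3(1-y)^2}2z+\cdots.$$

Let $T_n(b,c)$ be the coefficient of $x^n$ in $(x^2+bx+c)^n$. If $d=b^2-4c\neq0$, then $T_n(b,c)=(\sqrt d)^nP_n(b/\sqrt d)$ by [S18, Lemma 3.1]. So Theorem 1.1 has the following consequence.

**Corollary 1.1.** *Let $d=b^2-4c\ne0$, and choose $\sqrt d\neq-b$. For small $t$, the sum $\sum_{n\ge0}T_n(b,c)^3t^n$ equals the right-hand side of (1.4) with $y=b/\sqrt d$ and $z=(\sqrt d)^3t$. In particular, the central Delannoy numbers $D_n=T_n(3,2)$ satisfy*
$$\sum_{n=0}^\infty D_n^3z^n=\sqrt{1-6z+z^2}\;I_0I_1$$
*with $y=3$, $S=\sqrt{(1-6z+z^2)(1-198z+z^2)}$, $M=S+3-34z+3z^2$ and $N=S+3+14z+3z^2$.*

Our second theorem allows the third factor to have a different argument. Write
$$F(x,y,z)=\sum_{n=0}^\infty P_n(x)P_n(y)^2z^n,\qquad p=2(x+1)(1-y^2)z,\qquad q=2(x-1)(1-y^2)z,$$
and define $U=1+O(z)$ and $V=O(z^2)$ by
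$$U+V=1-2xz+z^2+p+q,\qquad UV=4(x^2-1)y^2(y^2-1)z^2.\tag{1.6}$$

**Theorem 1.2.** (i) *For any complex $x,y$ and all sufficiently small $z$, we have*
$$F(x,y,z)=\frac1{\pi^2}\int_0^1\!\!\int_0^1\frac{d\sigma\,d\tau}{\sqrt{\sigma(1-\sigma)\tau(1-\tau)(U-p\sigma-q\tau+V\sigma\tau)}}.\tag{1.7}$$

(ii) *Let $x,y>1$, and let $z<0$ be sufficiently close to $0$. Put*
$$k_1=\sqrt{\frac{q-V}{U-p}},\qquad k_2=\sqrt{\frac qU},\qquad k_3=\sqrt{\frac Vp},\qquad t_j=\frac{1-k_j}{1+k_j},$$
*and $f(w)=w(w+1)(w+t_1t_2)(w+t_1t_3)(w+t_2t_3)$. Then*
$$F(x,y,z)=\frac1{\pi^2\prod_j(1+k_j)}\sqrt{\frac{8(1-x)z\,t_1t_2t_3}{U(U-p)}}\;\det\begin{pmatrix}\displaystyle\int_0^\infty\frac{w\,dw}{\sqrt f}&\displaystyle\int_{-t_1t_3}^{-t_2t_3}\frac{w\,dw}{\sqrt f}\\[3mm]\displaystyle\int_0^\infty\frac{dw}{\sqrt f}&\displaystyle\int_{-t_1t_3}^{-t_2t_3}\frac{dw}{\sqrt f}\end{pmatrix}.\tag{1.8}$$

*Remark* 1.2. Several ideas in the proofs come from elsewhere, although we use no theorem from the following works. The form of (1.7) was suggested by the K3 surfaces attached to six lines [MSY]. The substitution in Lemma 2.2 comes from a classical elliptic pencil on a Kummer surface (cf. [K]). Lemma 3.2 uses the deformation that preserves the periods of one differential; for its connection with real multiplication in genus two see McMullen [M]. Explicit modular foliations for $\mathbb Q(\sqrt3)$ were constructed by Cousin [C].

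We prove Theorem 1.2 in Section 2 and Theorem 1.1 in Section 3. Section 4 records a related problem.

We use the notation
$$\langle g(\tau)\rangle_\tau=\frac1\pi\int_0^1\frac{g(\tau)\,d\tau}{\sqrt{\tau(1-\tau)}},\qquad K(a,b)=\bigl\langle((1-\tau)a+\tau b)^{-1/2}\bigr\rangle_\tau,$$
$$\mathcal B(a,b;c,d)=\bigl\langle K\bigl((1-\tau)a+\tau b,\ (1-\tau)c+\tau d\bigr)\bigr\rangle_\tau .$$
Both $K$ and $\mathcal B$ are homogeneous of degree $-1/2$, and $K$ is symmetric. The symbol $\mathrm{CT}_\lambda$ denotes the constant term of a Laurent expansion on a specified circle.

## 2. Proof of Theorem 1.2

**Lemma 2.1.** (i) *If $g$ is holomorphic near the disc $|\lambda|\le r$ and $|e|<r$, then on $|\lambda|=r$ we have*
$$\mathrm{CT}_\lambda\,(1-e/\lambda)^{-1/2}g(\lambda)=\langle g(e\tau)\rangle_\tau.\tag{2.1}$$

(ii) *If $\ell_1,\ell_2$ are affine functions that are positive on $[0,1]$, then*
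$$\bigl\langle(\ell_1(\tau)\ell_2(\tau))^{-1/2}\bigr\rangle_\tau=K\bigl(\ell_1(0)\ell_2(1),\ \ell_1(1)\ell_2(0)\bigr).\tag{2.2}$$
*This remains true when the four values $\ell_i(0),\ell_i(1)$ are complex and lie within $1/4$ of $1$.*

*Proof.* Part (i) holds because $\langle\tau^k\rangle_\tau=\binom{2k}k4^{-k}$ is the coefficient of $t^k$ in $(1-t)^{-1/2}$.

For (ii), put $\tau'=\ell_2(1)\tau/\ell_2(\tau)$. Then
$$\frac{d\tau'}{\sqrt{\tau'(1-\tau')}}=\frac{\sqrt{\ell_2(0)\ell_2(1)}}{\ell_2(\tau)}\cdot\frac{d\tau}{\sqrt{\tau(1-\tau)}}$$
and
$$(1-\tau')\ell_1(0)\ell_2(1)+\tau'\ell_1(1)\ell_2(0)=\ell_2(0)\ell_2(1)\frac{\ell_1(\tau)}{\ell_2(\tau)}.$$
This gives (2.2). The complex case follows by analytic continuation. ∎

*Proof of Theorem 1.2*(i). In this section $R_x=1-2xz+z^2$, so that $R_x=U+V-p-q$.

By (1.1) and (1.2),
$$P_n(y)^2=\langle P_n(t)\rangle_\tau\qquad\text{with }t=1+2(y^2-1)\tau.$$
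We now sum over $n$ first. The classical product formula [WW, §15.7] states that
$$P_n(x)P_n(t)=\frac1\pi\int_0^\pi P_n\Bigl(xt+\sqrt{(x^2-1)(t^2-1)}\cos\psi\Bigr)d\psi.$$
Together with $\sum P_n(s)z^n=(1-2sz+z^2)^{-1/2}$, it gives
$$\sum_{n=0}^\infty P_n(x)P_n(t)z^n=\frac1\pi\int_0^\pi\frac{d\psi}{\sqrt{1-2xtz+z^2-2z\sqrt{(x^2-1)(t^2-1)}\cos\psi}}.$$
By (1.6),
$$1-2xtz+z^2=R_x+(p+q)\tau,\qquad z^2(x^2-1)(t^2-1)=\tau\bigl(UV-(1-\tau)pq\bigr).$$
The binomial expansion shows that the constant term of $(A-bY-b'/Y)^{-1/2}$ is the mean of $(A-2\sqrt{bb'}\cos\psi)^{-1/2}$. Hence, on the circle $|Y|=1/10$,
$$\begin{aligned}F(x,y,z)&=\mathrm{CT}_Y\Bigl\langle\Bigl(R_x+(p+q)\tau-\tau Y-\frac{UV-(1-\tau)pq}Y\Bigr)^{-1/2}\Bigr\rangle_\tau\\&=\mathrm{CT}_Y\,K\Bigl(R_x+\frac{pq-UV}Y,\ (U-Y)\Bigl(1-\frac VY\Bigr)\Bigr).\end{aligned}\tag{2.3}$$

On the torus $|\lambda|=1/2$, $|Y|=1/10$, consider
$$\Xi=\mathrm{CT}_\lambda\mathrm{CT}_Y\,(1-\lambda)^{-1/2}\Bigl(U-p-\frac{Y-p}\lambda\Bigr)^{-1/2}\Bigl(1-\frac{V+(q-V)\lambda}Y\Bigr)^{-1/2}.$$
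For small $z$ all three bases have positive real part, and we take principal branches. We compute $\Xi$ in two ways.

First take the constant term in $\lambda$. Put $e=(Y-p)/(U-p)$ and $e'=(q-V)/(Y-V)$. By Lemma 2.1,
$$\mathrm{CT}_\lambda\bigl((1-e/\lambda)(1-\lambda)(1-e'\lambda)\bigr)^{-1/2}=\bigl\langle((1-e\tau)(1-ee'\tau))^{-1/2}\bigr\rangle_\tau=K(1-ee',1-e).$$
The remaining factor is $((U-p)(1-V/Y))^{-1/2}$. Multiplying $1-ee'$ and $1-e$ by $(U-p)(1-V/Y)$ gives the two arguments of $K$ in (2.3). Thus $\Xi=F(x,y,z)$.

Next take the constant term in $Y$ first. Apply (2.1) in the variable $Y$, and then in the variable $1/\lambda$:
$$\begin{aligned}\Xi&=\mathrm{CT}_\lambda\,(1-\lambda)^{-1/2}\Bigl\langle\Bigl(U-p+\frac p\lambda-\tau\Bigl(q-V+\frac V\lambda\Bigr)\Bigr)^{-1/2}\Bigr\rangle_\tau\\&=\Bigl\langle\bigl\langle(U-p+p\sigma-\tau(q-V+V\sigma))^{-1/2}\bigr\rangle_\tau\Bigr\rangle_\sigma .\end{aligned}$$
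Replacing $\sigma$ by $1-\sigma$ we obtain (1.7). ∎

We shall use (1.7) in the form
$$F(x,y,z)=\mathcal B(U-p,\,R_x;\ U,\,U-q).\tag{2.4}$$

**Lemma 2.2.** *Let $0<r_1<r_2<r_3<r_4$ and $f(w)=w\prod_i(w+r_i)$. Put $r=\sqrt{r_1r_2r_3r_4}$ and*
$$a_1=(r_4-r_1)(r_3-r_2),\qquad b_1=r_1r_4+r_2r_3,$$
$$a_2=(r_3-r_1)(r_4-r_2),\qquad b_2=r_1r_3+r_2r_4.$$
*If $\mathcal J$ is either $[r_1,r_2]$ or $[r_3,r_4]$, then*
$$\int_0^\infty\!\!\int_{\mathcal J}\frac{(w+v)\,dv\,dw}{\sqrt{f(w)f(-v)}}=2\pi^2\,\mathcal B\bigl(a_1(b_1+2r),\,4ra_1;\ a_2(b_2+2r),\,4ra_2\bigr).\tag{2.5}$$

*Proof.* Put $s=wv$, $e=v-w$ and $e_i=r_i-s/r_i$. Then $ds\,de=(w+v)\,dw\,dv$ and $(w+r_i)(v-r_i)=r_i(e-e_i)$. Thus
$$f(w)f(-v)=sr^2\prod_i|e-e_i|.$$
For fixed $s>0$, the variable $e=v-s/v$ increases with $v$. So it runs over $[e_1,e_2]$ or $[e_3,e_4]$. In both cases (2.2) gives
$$\int\frac{de}{\sqrt{\prod_i|e-e_i|}}=\pi K\bigl((e_4-e_1)(e_3-e_2),\ (e_3-e_1)(e_4-e_2)\bigr).$$
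Note that $e_i-e_j=(r_i-r_j)(s+r_ir_j)/(r_ir_j)$. With $c=s+r^2/s$, the two arguments of $K$ are therefore $sa_i(c+b_i)/r^2$ for $i=1,2$. Hence the left-hand side of (2.5) equals
$$\pi\int_0^\infty K\bigl(a_1(c+b_1),a_2(c+b_2)\bigr)\frac{ds}s=2\pi\int_{2r}^\infty\frac{K\bigl(a_1(c+b_1),a_2(c+b_2)\bigr)}{\sqrt{c^2-4r^2}}\,dc.$$
Finally put $c=2r(1+\tau)/(1-\tau)$. Then
$$\frac{dc}{\sqrt{c^2-4r^2}}=\frac{d\tau}{\sqrt\tau\,(1-\tau)},\qquad c+b_i=\frac{(1-\tau)(b_i+2r)+4r\tau}{1-\tau},$$
and (2.5) follows by homogeneity. ∎

*Proof of Theorem 1.2*(ii). Here $p,q,V>0$ and $UV-pq=2(1-x)zp$. Consequently
$$k_3^2-k_2^2=\frac{2(1-x)z}U,\qquad k_3^2-k_1^2=\frac{2(1-x)z}{U-p},$$
$$1-k_1^2=\frac{R_x}{U-p},\qquad1-k_2^2=\frac{U-q}U.$$
In particular $0<k_1<k_2<k_3<1$ for $z$ close to $0$.

Apply Lemma 2.2 with $(r_1,r_2,r_3,r_4)=(t_2t_3,\,t_1t_3,\,t_1t_2,\,1)$ and $\mathcal J=[r_1,r_2]$. The left-hand side of (2.5) is the determinant in (1.8), and $r=t_1t_2t_3$. Writing $C=\prod_j(1+k_j)$, we have
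$$b_i+2r=\frac{4r}{1-k_i^2}\quad(i=1,2),$$
$$a_1=\frac{4(1-k_1^2)(k_3^2-k_2^2)}{C^2},\qquad a_2=\frac{4(1-k_2^2)(k_3^2-k_1^2)}{C^2}.$$
So the four arguments of $\mathcal B$ in (2.5) are those in (2.4) multiplied by
$$\frac{32r(1-x)z}{C^2U(U-p)}.$$
This proves (1.8). ∎

## 3. Proof of Theorem 1.1

We first put Lemma 2.2 in an invariant form. For quadratic polynomials define
$$[a+bu+cu^2,\ a'+b'u+c'u^2]=bb'-2ac'-2a'c.$$
Throughout this section $\{j,k,l\}=\{1,2,3\}$ whenever the three indices occur together.

**Lemma 3.1.** *Let $f_1,f_2,f_3$ be real quadratics with discriminants $\delta_j=[f_j,f_j]>0$. Put*
$$f=f_1f_2f_3,\qquad g_l=\frac{[f_j,f_k]}{\sqrt{\delta_j\delta_k}}.$$
*Let $\mathcal I$ be the closed interval between the roots of $f_1$. Suppose that $f_1\geq0$ and $f_2,f_3>0$ on $\mathcal I$, and that $g_1>1$. Let $\mathcal I'$ be an interval from a root of $f_2$ to a root of $f_3$ with no root of $f$ in its interior. Then, with $h=\sqrt{(g_2^2-1)(g_3^2-1)}$,*
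$$\int_{\mathcal I}\!\int_{\mathcal I'}\frac{|u-v|\,dv\,du}{\sqrt{f(u)f(v)}}=\frac{2\pi^2}{\sqrt{\delta_1\delta_2\delta_3}}\,\mathcal B\Bigl(\frac{g_2g_3-g_1+h}2,\,h;\ \frac{(g_1+1)(g_2g_3-1+h)}4,\,\frac{(g_1+1)h}2\Bigr).\tag{3.1}$$

*Proof.* Both sides are homogeneous of degree $-1$ in each $f_j$, and both are invariant under the action of $\mathrm{SL}_2(\mathbb R)$ on binary forms. So we may assume that $\mathcal I=[0,\infty]$ and
$$f_1=w,\qquad f_2=\frac{(w+\alpha)(w+\alpha')}{\alpha'-\alpha},\qquad f_3=\frac{(w+\beta)(w+\beta')}{\beta'-\beta},$$
where $0<\alpha<\alpha'$ and $0<\beta<\beta'$. Then
$$g_1-1=\frac{2(\beta-\alpha)(\alpha'-\beta')}{(\alpha'-\alpha)(\beta'-\beta)}>0.$$
Hence the pairs $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ are nested. In the notation of Lemma 2.2 they are $\{r_1,r_4\}$ and $\{r_2,r_3\}$ in some order, and $-\mathcal I'$ is $[r_1,r_2]$ or $[r_3,r_4]$. Moreover $f=w\prod_i(w+r_i)/a_1$, and
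$$h=\frac{4r}{a_1},\qquad g_2g_3-g_1=\frac{2b_1}{a_1},\qquad g_2g_3-1=\frac{2b_2}{a_1},\qquad g_1+1=\frac{2a_2}{a_1}.$$
Thus (3.1) follows from (2.5). ∎

From now on we take
$$f_j=A_j+u+B_ju^2,\qquad\delta_j=1-4A_jB_j,\qquad f=f_1f_2f_3.$$
Put
$$s_1=\sum_j\delta_j,\qquad s_2=\sum_{j<k}\delta_j\delta_k,\qquad\theta=\frac{3-s_1}2=2\sum_jA_jB_j.$$
Let $\mathcal V$ be the set of $(A,B)\in\mathbb R^3\times\mathbb R^3$ with nonzero coordinates such that
$$A_1+A_2+A_3=0,\qquad B_1+B_2+B_3=0,\qquad s_2-\theta^2=0.\tag{3.2}$$
On $\mathcal V$ we have $A_lB_l=(A_j+A_k)(B_j+B_k)$, and this yields
$$[f_j,f_k]=\delta_l+\theta.\tag{3.3}$$

**Lemma 3.2.** *Put $\Pi=A_1A_2A_3$ and $W=\sum_j\delta_jA_j$. There is a rational vector field $\partial$ in the variables $A_j,B_j$ with the following properties at every point of $\mathcal V$.*

(i) *It annihilates the three left-hand sides in (3.2), and*
$$\partial\delta_j=-\frac{\delta_j}{2\Pi}\bigl((\delta_j+\theta)A_j-W\bigr).\tag{3.4}$$

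(ii) *If $f$ has distinct roots, then $\partial$ annihilates the ratio of any two periods of $u\,du/\sqrt f$.*

*Proof.* Define
$$c_0=\frac12\sum_j\frac1{A_j},\qquad c_2=\frac{1-\theta}{8\Pi},\qquad\nu_j=2c_0B_j-\frac{B_j}{A_j}-2c_2A_j,$$
$$\partial A_j=\nu_jA_j+\frac1{A_j}-2B_j-c_0,\qquad\partial B_j=\nu_jB_j+c_2.$$

We begin with (ii). Let $X=u^{-1}+c_0+c_2u^2$. Comparing the coefficients of $u^{-1},1,u,u^2,u^3$ shows that
$$\partial f_j+X\frac{df_j}{du}=\Bigl(\frac1{A_ju}+\nu_j+2c_2u\Bigr)f_j.$$
With $\nu=\nu_1+\nu_2+\nu_3$, it follows that $\partial f+X\,df/du=(2c_0/u+\nu+6c_2u)f$. Since $d(uX)/du=c_0+3c_2u^2$, we obtain
$$\partial\Bigl(\frac u{\sqrt f}\Bigr)=-\frac\nu2\cdot\frac u{\sqrt f}-\frac d{du}\Bigl(\frac{uX}{\sqrt f}\Bigr).$$
So $\partial$ multiplies every period of $u\,du/\sqrt f$ by the same factor $-\nu/2$. This proves (ii).

For (i), put $Q=\sum_jA_j^2$. As $\sum A_j=0$, we have $A_kA_l=A_j^2-Q/2$. Hence
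$$c_0=-\frac Q{4\Pi},\qquad\frac1{A_j}=\frac{A_j^2}\Pi+2c_0.$$
Therefore
$$\sum_j\partial A_j=c_0(\theta-1)-2c_2Q=0$$
and
$$\sum_j\partial B_j=\frac{(1-\theta)(3-\theta)-8\sum_jA_j^2B_j^2}{8\Pi}=\frac{s_2-\theta^2}{8\Pi}=0.$$
Next, the definition of $\partial$ gives
$$\partial(A_jB_j)=\delta_j\Bigl(\frac{B_j}{A_j}-c_0B_j+c_2A_j\Bigr)=\frac{\delta_j}{8\Pi}\bigl(8A_j^2B_j-2QB_j+(1-\theta)A_j\bigr).$$
Substituting $A_3=-A_1-A_2$ and $B_3=-B_1-B_2$, one checks that
$$QB_j=(6A_jB_j-\theta)A_j-2\sum_kA_k^2B_k=(6A_jB_j-\theta)A_j+\frac W2.$$
The last two displays imply (3.4).

Finally, the derivative of $s_2-\theta^2$ with respect to $\delta_j$ is $s_1+\theta-\delta_j$. We have
$$\delta_j(s_1+\theta-\delta_j)(\delta_j+\theta)=(s_2+\theta s_1+\theta^2)\delta_j-\delta_1\delta_2\delta_3$$
and
$$\sum_j\delta_j(s_1+\theta-\delta_j)=2s_2+\theta s_1.$$
By (3.4) and $\sum A_j=0$, we conclude that $\partial(s_2-\theta^2)=W(s_2-\theta^2)/(2\Pi)=0$. ∎

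Now we choose the quadratics. Let $1<y<1.01$, and let $\varepsilon$ be real and small. Put
$$a=y+\sqrt{y^2-1},\qquad(\xi_1,\xi_2,\xi_3)=(\varepsilon,a^{-1},a),$$
$$\eta=\sqrt{1+2y\varepsilon},\qquad E=2y+2\eta+\varepsilon,\qquad\rho=1-\frac{3\varepsilon}E,$$
$$\mu_\pm=\frac{3\sqrt{y^2-1}\pm\sqrt{3\bigl((2y+\varepsilon)^2-4\eta^2\bigr)}}{\rho E},$$
and
$$A=-\frac\rho2\Bigl(1,\ -\frac12-\mu_+,\ -\frac12+\mu_+\Bigr),\qquad B=-\frac12\Bigl(1,\ -\frac12-\mu_-,\ -\frac12+\mu_-\Bigr).\tag{3.5}$$
Thus
$$f_1=\frac{1-\rho-(u-1)^2}2,\qquad f_2,\,f_3=\frac{u^2+4u+\rho}4\pm\frac{\mu_+\rho+\mu_-u^2}2.\tag{3.6}$$
At $\varepsilon=0$ we have $\mu_\pm=(3\pm2\sqrt3)\kappa/2$, where $\kappa=\sqrt{(y-1)/(y+1)}$. The bound on $y$ therefore ensures that no coordinate in (3.5) vanishes.

**Lemma 3.3.** *The point (3.5) lies on $\mathcal V$, and*
$$\delta_j=\frac{3\xi_j}E,\qquad\theta=\frac{3\eta}E.\tag{3.7}$$
*Near this point $\mathcal V$ is a smooth threefold, parametrized by $(y,\varepsilon,c)\mapsto(cA,B/c)$.*

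*Proof.* Clearly $\delta_1=1-\rho$. Also,
$$1-\delta_2,\ 1-\delta_3=\rho\Bigl(\frac14+\mu_+\mu_-\Bigr)\pm\frac{3\sqrt{y^2-1}}E.$$
So we must show that $\rho(\frac14+\mu_+\mu_-)=1-3y/E$. After multiplication by $\rho E^2$ this reads
$$(\eta+y-\varepsilon)^2+9(y^2-1)-3(2y+\varepsilon)^2+12\eta^2=2(\eta+y-\varepsilon)(2\eta-y+\varepsilon),$$
which holds because $\eta^2=1+2y\varepsilon$. The value of $\theta$ follows, and $s_2=9(1+2y\varepsilon)/E^2=\theta^2$.

On the linear space $\sum A_j=\sum B_j=0$, the numbers $A_2/A_1$ and $B_2/B_1$ have sum $(A_3B_3-A_1B_1-A_2B_2)/(A_1B_1)$ and product $A_2B_2/(A_1B_1)$. They are distinct at (3.5). Hence $(\delta_1,\delta_2,\delta_3,B_1)$ are local coordinates on this space. The last equation in (3.2) is locally $s_1+2\sqrt{s_2}=3$, and this determines the $\delta_j$ from their ratios. Since $\delta_2\ne\delta_3$, the functions
$$\varepsilon=\frac{\delta_1}{\sqrt{\delta_2\delta_3}},\qquad y=\frac{\delta_2+\delta_3}{2\sqrt{\delta_2\delta_3}}$$
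are local coordinates for these ratios. ∎

Let $u_0=-2-\sqrt3$. At $\varepsilon=0$ both $f_2$ and $f_3$ vanish at $u_0$, and (3.6) gives
$$-f=\frac{(u-1)^2(u-u_0)^2}{32}\Bigl((u+2-\sqrt3)^2-\kappa^2(3-2\sqrt3)^2(u+u_0)^2\Bigr).\tag{3.8}$$
The last factor equals $36(1-\kappa^2)/(1-u_0)^2$ at $u=1$, and $12(1-\kappa^2)$ at $u=u_0$. So $1$ and $u_0$ are exactly double roots.

Now let $\varepsilon>0$ be small. By (3.3) and (3.7), all $\delta_j$ are positive and $g_1=\varepsilon+\eta>1$. The two roots of $f$ near $1$ bound an interval $\mathcal I$, and the two roots near $u_0$ bound an interval $\mathcal I'$. Since $f_2(1)$ and $f_3(1)$ are close to $\frac32(1\pm\kappa)$, the hypotheses of Lemma 3.1 hold. Set
$$J_j=\frac1\pi\int_{\mathcal I}\frac{u^j\,du}{\sqrt f},\qquad J_j'=\frac1\pi\int_{\mathcal I'}\frac{u^j\,du}{\sqrt f}\qquad(j=0,1).$$

**Lemma 3.4.** *We have $J_j'=\lambda_jJ_j$ for $j=0,1$, where*
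$$\lambda_0=\frac{\sqrt3-1}2,\qquad\lambda_1=\frac{-\sqrt3-1}2.$$

*Proof.* Each of $J_j$ and $J_j'$ equals $\frac1{2\pi i}\oint u^j\,du/\sqrt{-f}$, taken over a small fixed circle about $1$ or $u_0$ with a suitable branch. Hence they are analytic at $\varepsilon=0$. Their Taylor coefficients in $\varepsilon$ are residues at $1$ or $u_0$, and so are algebraic functions of $y$. By (3.8), at $\varepsilon=0$ we have
$$J_0=J_1=\frac{\sqrt{32}}{6\sqrt{1-\kappa^2}},\qquad J_0'=\frac{\sqrt{32}}{(1-u_0)\sqrt{12(1-\kappa^2)}},\qquad J_1'=u_0J_0'.$$
Therefore $J_j'/J_j=\lambda_j+O(\varepsilon)$, again with algebraic Taylor coefficients.

Replacing $(A,B)$ by $(cA,B/c)$ only rescales $u$ and $f$. It does not change the ratios of periods of $u^j\,du/\sqrt f$. By Lemmas 3.2 and 3.3, the ratios of periods of $u\,du/\sqrt f$ are thus annihilated by the projection of $\partial$ to the $(y,\varepsilon)$-plane.

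Put $m_j=(\xi_j+\eta)A_j/A_1$. By (3.4) and (3.7), this projection is a nonzero multiple of the vector field
$$\frac{m_3-m_2}2\sqrt{y^2-1}\,\frac{\partial}{\partial y}+\Bigl(m_1-\frac{m_2+m_3}2\Bigr)\varepsilon\frac{\partial}{\partial\varepsilon}.$$
At $\varepsilon=0$ we find
$$m_1=1,\qquad m_3-m_2=2(1+\sqrt3)\sqrt{y^2-1},\qquad m_2+m_3=2(1+\sqrt3)y-4-2\sqrt3.$$
Dividing by $1+\sqrt3$, we get the field $\mathcal D_+$ in the pair
$$\mathcal D_\pm=\bigl(y^2-1+O(\varepsilon)\bigr)\frac\partial{\partial y}+\bigl(\pm\sqrt3-y+O(\varepsilon)\bigr)\varepsilon\frac\partial{\partial\varepsilon}.\tag{3.9}$$
The substitution $u\mapsto1/u$ interchanges $A$ and $B$, and interchanges the two differentials up to sign. So the same argument, with $\mu_-$ in place of $\mu_+$, gives a field $\mathcal D_-$ as in (3.9) that annihilates the ratios of periods of $du/\sqrt f$.

Suppose that $J_j'/J_j=\lambda_j+\varphi(y)\varepsilon^n+O(\varepsilon^{n+1})$ with $n\ge1$ and $\varphi\neq0$. Applying the appropriate field in (3.9) yields
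$$(y^2-1)\varphi'(y)+n(\pm\sqrt3-y)\varphi(y)=0.$$
Then $\varphi$ is a nonzero constant multiple of
$$(y-1)^{n(1\mp\sqrt3)/2}(y+1)^{n(1\pm\sqrt3)/2},$$
which is not algebraic. This contradiction shows that $J_j'/J_j=\lambda_j$. ∎

*Proof of Theorem 1.1.* (i) First let $1<y<1.01$, and let $z<0$ be close to $0$. Take
$$\varepsilon=\frac{4(1-y^2)z}R>0.$$
Then
$$\eta=\frac SR,\qquad E=\frac{2M}R,\qquad\rho=\frac NM,\qquad(2y+\varepsilon)^2-4\eta^2=\frac{4(y^2-1)(1-z^2)^2}{R^2}.$$
Hence $2\mu_\pm=\sqrt{y^2-1}\,L_\pm/N$, and (3.6) gives
$$f(u)=\frac9{4M}\bigl(\delta-(u-1)^2\bigr)H(u),\qquad J_j=\frac{2\sqrt M}3I_j.\tag{3.10}$$

Let $\Delta$ denote the left-hand side of (3.1). As $\mathcal I'$ lies to the left of $\mathcal I$, Lemma 3.4 and (3.10) give
$$\Delta=\pi^2(J_1J_0'-J_0J_1')=\sqrt3\,\pi^2J_0J_1=\frac{4\sqrt3\,\pi^2M}9\,I_0I_1.\tag{3.11}$$

On the other hand, by (3.3) and (3.7) we have $g_l=(\xi_l+\eta)/\sqrt{\xi_j\xi_k}$. Since $\eta^2=\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3$, we also have $g_l^2-1=\xi_lE/(\xi_j\xi_k)$. Thus
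$$g_1=\varepsilon+\eta,\qquad g_2g_3=\frac{1+2y\eta+\eta^2}\varepsilon,\qquad h=\frac E\varepsilon.$$
The relation $\eta^2=1+2y\varepsilon$ yields
$$\varepsilon(g_2g_3-g_1+h)=E(1+\eta-\varepsilon),$$
$$\varepsilon(g_2g_3-1+h)=(1+\eta)(1+\eta+2y),$$
$$(1+\eta+\varepsilon)(1+\eta+2y)=(1+\eta)E.$$
So the four arguments of $\mathcal B$ in (3.1) are $E/\varepsilon$ times
$$\frac{1+\eta-\varepsilon}2,\qquad1,\qquad\frac{(1+\eta)^2}4,\qquad\frac{1+\eta+\varepsilon}2.\tag{3.12}$$

For $x=y$, the quantities in Theorem 1.2 are
$$p=\frac{R\varepsilon(y+1)}2,\qquad q=\frac{R\varepsilon(y-1)}2,\qquad U=\frac{R(1+\eta)^2}4,\qquad V=\frac{R(1-\eta)^2}4.$$
Hence $U-p,\ R,\ U,\ U-q$ are $R$ times the numbers in (3.12). Combining (2.4), (3.1) and $\delta_1\delta_2\delta_3=27\varepsilon/E^3$, we obtain
$$\Delta=2\pi^2\sqrt{\frac{E^3}{27\varepsilon}}\sqrt{\frac{\varepsilon R}E}\,F(y,y,z)=\frac{4\sqrt3\,\pi^2M}{9\sqrt R}\,F(y,y,z).\tag{3.13}$$
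Comparing (3.11) with (3.13) proves (1.4) in the range considered.

For any $y\ne-1$, the integrals (1.5) are even in $\sqrt\delta$ and hence analytic at $z=0$. Their Taylor coefficients lie in $\mathbb Q(\sqrt3)[y,(1+y)^{-1}]$. The Taylor coefficients of the two sides of (1.4) agree on an interval of values of $y$, so they agree for all $y\neq-1$.

(ii) Keep $1<y<1.01$ and $\varepsilon>0$ small, and put $\omega_j=u^j\,du/\sqrt f$. Let $\alpha_1,\alpha_2$ be the disjoint cycles on $w^2=f(u)$ around $\mathcal I$ and $\mathcal I'$. Write $\gamma(\omega)$ for the period of $\omega$ along $\gamma$. By Lemma 3.4 we can orient the cycles so that
$$\alpha_2(\omega_j)=\lambda_j\alpha_1(\omega_j)\qquad(j=0,1).\tag{3.14}$$
Complete $\alpha_1,\alpha_2$ to a symplectic basis with cycles $\beta_1,\beta_2$. By (3.14), Riemann's bilinear relation for $\omega_0$ and $\omega_1$ becomes
$$\frac{\beta_1(\omega_1)+\lambda_0\beta_2(\omega_1)}{\alpha_1(\omega_1)}=\frac{\beta_1(\omega_0)+\lambda_1\beta_2(\omega_0)}{\alpha_1(\omega_0)}.\tag{3.15}$$
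The left-hand side is annihilated by $\mathcal D_+$, and the right-hand side by $\mathcal D_-$. By (3.9) these fields are linearly independent for small $\varepsilon>0$. So the two sides of (3.15) are constant.

Thus the four periods of each $\omega_j$ satisfy two independent linear relations with constant coefficients. By (3.10), the same is true for
$$\widetilde\omega_j=\frac{u^j\,du}{\sqrt{(\delta-(u-1)^2)H(u)}},$$
which is defined over the field $\mathbb K=\mathbb Q(\sqrt3)(y,z,S)$. Consider the de Rham classes of $\widetilde\omega_j$ and of its first two derivatives in $z$. Their $3\times4$ period matrix has rank at most two, so the three classes are linearly dependent over $\mathbb K$. Integrating this dependence along $\alpha_1$ gives the required equation for $I_j$.

This completes the proof of Theorem 1.1. ∎

## 4. A related problem

The proof of Theorem 1.2 starts from (1.2), so it requires two of the three arguments to coincide. It does not cover the following case.

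**Problem 4.1.** *For independent $x_1,x_2,x_3$, express $\sum_{n\ge0}P_n(x_1)P_n(x_2)P_n(x_3)z^n$ explicitly through the periods of an algebraic curve, in a way that extends (1.8).*
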